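\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}

\title{\(\mu\)-stabilizers in ACF and equivariant compactifications}
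\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(G\) be a connected algebraic group over an algebraically closed field. We identify the space of \(\mu\)-types on \(G\) with the inverse limit of the equivariant compactifications of \(G\). This yields a version of the theorem of Kamensky, Starchenko and Ye on \(\mu\)-stabilizers for all types on all algebraic groups. We then determine which groups are \(\mu\)-stabilizers of residually algebraic types. In positive characteristic we do so inside every given \(G\). In characteristic zero we do so up to isomorphism, and show that the answer inside a given \(G\) depends on the embedding.
\end{abstract}
\maketitle

\section{Introduction}
Peterzil and Steinhorn \cite{PS99} attached a one-dimensional subgroup to each unbounded curve in an o-minimal group. Peterzil and Starchenko \cite{PS17} recognized this subgroup as the stabilizer of a type modulo the infinitesimal subgroup \(\mu\), and related the resulting space of \(\mu\)-types to the Samuel compactification.

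Kamensky, Starchenko and Ye carried the construction over to a linear algebraic group \(G\) over an algebraically closed field \(\kk\), viewed as a trivially valued subfield of a valued field. Their main theorem \cite[Theorem~1.2]{KSY} concerns a residually algebraic type \(p\) on \(G\). It says that \(\Stab^\mu(p)\) is solvable, is infinite if \(p\) is centered at infinity, and has dimension \(\dim p\) if \(p\) is \(\mu\)-reduced. Ye \cite{Ye} proved the analogue for standard types over a nontrivially valued base, and Johnson and Yao \cite{JY} studied the \(p\)-adic case.

These results suggest three questions. What can be said when \(G\) is not linear, or \(p\) is not residually algebraic? The \(\mu\)-stabilizer fixes the limit of \(p\) in every equivariant compactification \cite[Remark~3.4]{KSY}; is it the full stabilizer in one of them? Finally, which solvable groups occur?

\subsection*{Main results}
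Let \(G\) be a connected algebraic group over \(\kk\), not necessarily linear. Let \(\Uu\supseteq\kk\) be a monster algebraically closed valued field, with valuation ring \(\OO\) and residue field \(\kappa\). A \emph{compactification} of \(G\) is an irreducible projective \(G\)-variety \(X\) containing \(G\), with its left action, as an open subset. A realization \(a\in G(\Uu)\) of a type \(p\) has a reduction \(\ol a_X\in X(\kappa)\). The point of the scheme \(X\) below \(\ol a_X\) is the \emph{center} of \(p\) on \(X\).

For arbitrary types, \(\Stab^\mu(p)\) may be non-solvable, and may be trivial even at infinity (Example~\ref{ex:cone}). The group that retains the expected properties is the \emph{inertia group}
\[
I(a)=\{\res(\sigma(a)a^{-1}) : \sigma\in\Aut(\Uu/\kk),\ \sigma|_{\res\kk(a)}=\mathrm{id},\ \sigma(a)a^{-1}\in G(\OO)\},
\]
where \(\res\kk(a)\) is the residue field of \(\kk(a)\).

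\begin{thm}[Main theorem]\label{thm:main}
Taking centers defines a \(G(\kk)\)-equivariant bijection
\[
S^\mu_G(\kk)\longrightarrow\varprojlim X
\]
from the space of \(\mu\)-types to the inverse limit of all compactifications of \(G\). Let \(p\) be any type on \(G\) and let \(a\models p\). For every sufficiently large \(X\), the point \(x=\ol a_X\) and the closure \(Y\) of the center of \(p\) satisfy the following.
\begin{enumerate}
\item \(\Stab^\mu(p)\) is the stabilizer of \(Y\), and \(I(a)\) is the stabilizer of \(x\) in \(G(\kappa)\).
\item \(I(a)\) lies in a Borel subgroup. It is infinite if \(p\) is centered at infinity, and trivial otherwise.
\item If \(p\) is \(\mu\)-reduced, then
\[
\dim p=\dim G-\dim\ol{GY}+\dim Y=\dim I(a)+\dim(Y\cap Gx).
\]
\end{enumerate}
\end{thm}

If \(p\) is residually algebraic, then \(Y=\{x\}\) and \(I(a)\) is the group of \(\kappa\)-points of \(\Stab^\mu(p)\). So (2) and (3) contain the theorem of \cite{KSY}, which our proof does not use.

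Our second theorem replaces solvability by an exact criterion. We write \(H^0\) for the identity component of \(H\), and \(H_u\) for its set of unipotent elements.

\begin{thm}\label{thm:class}
If a closed subgroup \(H\le G\) is the \(\mu\)-stabilizer of a residually algebraic type, then:
\begin{itemize}
\item[(C1)] \(H\) lies in a connected solvable linear subgroup of \(G\);
\item[(C2)] the finite abelian group \(H/H^0H_u\) can be generated by \(\dim H_u\) elements;
\item[(C3)] \(H_u\) is trivial or infinite.
\end{itemize}
Conversely, suppose that \(H\) satisfies (C1)--(C3).
\begin{enumerate}
\item If \(\kk\) has positive characteristic, or if \(H\) is connected, then \(H\) is the \(\mu\)-stabilizer of a residually algebraic type on \(G\).
\item In characteristic zero, \(H\) is isomorphic to the \(\mu\)-stabilizer of a residually algebraic type on some \(\GL_N\). However, \(H\) need not be such a stabilizer in \(G\) itself.
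\end{enumerate}
\end{thm}

For instance, over \(\mathbb C\) the groups \(\Ga\times\ZZ/n\) and \(\Ga^2\times(\ZZ/2)^2\) occur, while \(\Gm\times\ZZ/2\) and \(\Ga\times(\ZZ/2)^2\) do not. The obstruction in (2) is the irrationality of a cross-ratio (Proposition~\ref{prop:obs}). We do not determine which disconnected subgroups occur in a fixed \(G\) in characteristic zero.

Two devices in the proofs have a history. Translating a valuation by a generic group element to make it invariant goes back to Sumihiro \cite{Su} and Luna--Vust \cite{LV}. Coding sets by lattices of functions, as in \S\ref{ss:zero}, is modelled on the elimination of imaginaries of Haskell, Hrushovski and Macpherson \cite{HHM}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} sets up \(\mu\)-types and compactifications, and \S\ref{sec:main} proves Theorem~\ref{thm:main}. The necessity of (C1)--(C3) is proved in \S\ref{sec:structure}, and the rest of Theorem~\ref{thm:class} in \S\ref{sec:construct}.

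\section{\texorpdfstring{\(\mu\)}{mu}-types and their centers}\label{sec:prelim}
\subsection{\texorpdfstring{\(\mu\)}{mu}-stabilizers}
Algebraic groups are reduced and subgroups are closed. A Borel subgroup is a maximal connected solvable linear subgroup \(B\); the quotient \(G/B\) is projective. Assuming \(G\) connected loses nothing, since a right translation moves any type into \(G^0\).

We write the valuation of \(\Uu\) multiplicatively, as \(|\cdot|\), and put \(\Aut=\Aut(\Uu/\kk)\). The maximal ideal of \(\OO\) is \(\mm\), and \(\mu\) is the kernel of \(\res:G(\OO)\to G(\kappa)\). Types are complete types over \(\kk\) in the three-sorted language of valued fields. Quantifier elimination in this language gives the following.

\begin{fact}\label{fact:qe}
Every \(\kk\)-isomorphism between small subfields of \(\kappa\) is induced by an element of \(\Aut\). Every \(\kk\)-isomorphism between small valued subfields of \(\Uu\) extends to an element of \(\Aut\). If it induces the identity on the residue field, the extension can be chosen to fix any given small subset of \(\kappa\) pointwise.
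\end{fact}

We use the terminology of \cite{KSY}. Let \(a\in G(\Uu)\) realize \(p\). Then \(\dim p=\trdeg(\kk(a)/\kk)\). The type \(p\) is \emph{residually algebraic} if \(\res\kk(a)=\kk\), and \emph{centered at infinity} if \(a\notin G(\OO)\). Its \emph{\(\mu\)-type} \(p_\mu\) is the set of types realized in \(\mu a\), and \(p\) is \emph{\(\mu\)-reduced} if it has minimal dimension in \(p_\mu\). The group \(G(\kk)\) acts on the set \(S^\mu_G(\kk)\) of \(\mu\)-types, and \(\Stab^\mu(p)\) is the stabilizer of \(p_\mu\). Explicitly,
\begin{equation}\label{eq:stab}
\Stab^\mu(p)=G(\kk)\cap\{\res(\sigma(a)a^{-1}):\sigma\in\Aut,\ \sigma(a)a^{-1}\in G(\OO)\}.
\end{equation}
In particular, if \(a\) lies in a \(\kk\)-subgroup of \(G\), the \(\mu\)-stabilizer may be computed in that subgroup.

\begin{eg}\label{ex:cone}
The generic type of \(G(\OO)\) has \(\mu\)-stabilizer \(G\). At the other extreme, let \(\operatorname{char}\kk\neq2\), \(G=\Ga^3\) and \(a=(t,ut,u^2t)\), where \(|t|>1\) and \(u\in\OO\) has transcendental residue \(\ol u\). If \(g\in\OO^3\) and \(g+a\) lies on the cone \(x_1x_3=x_2^2\), then \(\ol g_3-2\ol u\,\ol g_2+\ol u^2\ol g_1=0\). This equation has no nonzero solution in \(\kk^3\). So the type of \(a\) is centered at infinity and has trivial \(\mu\)-stabilizer.
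\end{eg}

\subsection{Compactifications}
Every connected algebraic group has a compactification \cite[\S5.2]{Br2}. Suppose that \(X\) is one, that \(X'\) is a projective \(G\)-variety, and that \(G\to X'\) is an equivariant map. The closure of its graph in \(X\times X'\) is a compactification mapping to both \(X\) and \(X'\). Hence compactifications are directed by domination, and all sufficiently large ones map to \(G/B\).

Reduction commutes with the transition maps, and \(\ol{(ga)}_X=\res(g)\,\ol a_X\) for \(g\in G(\OO)\). So the center of \(p\) depends only on \(p_\mu\). We denote its closure by \(Y_X\).

\begin{lem}\label{lem:blow}
For each \(f\in\kk(G)^\times\) there is a compactification \(X\) such that \(f\) or \(1/f\) is regular at the generic point of each irreducible \(G\)-stable closed subset of \(X\).
\end{lem}
\begin{proof}
On some compactification, write \(f\) as a quotient of two sections of a line bundle, and let \(\mathcal I_1,\mathcal I_2\) be the ideals of their divisors. The coherent ideals \(\mathcal J_i=\sum_{g\in G(\kk)}g\mathcal I_i\) are \(G\)-stable and trivial on \(G\). Blowing up \(\mathcal J_1\mathcal J_2(\mathcal J_1+\mathcal J_2)\) gives a compactification \(X\) on which the three factors are invertible.

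Let \(A\) be the local ring at the generic point of an irreducible \(G\)-stable closed subset of \(X\). If a sum of ideals of \(A\) is principal, it equals one of the summands. So \(\mathcal J_iA=(g\mathcal I_i)A\) for some \(g\). Since \(g\) acts on \(A\) and preserves \(\mathcal J_iA\), we get \(\mathcal J_iA=\mathcal I_iA\). Likewise, \((\mathcal J_1+\mathcal J_2)A\) is one of its two summands. Thus one of \(\mathcal I_1A\), \(\mathcal I_2A\) contains the other.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\subsection{Recovering a \texorpdfstring{\(\mu\)}{mu}-type from its centers}
\begin{prop}\label{prop:key}
Suppose that \(a,b\in G(\Uu)\) satisfy \(\ol a_X=\ol b_X\) for all \(X\), and let \(C\subseteq\kappa\) be small. Then \(\sigma(a)\in\mu b\) for some \(\sigma\in\Aut\) fixing \(C\) pointwise.
\end{prop}
\begin{proof}
Choose \(g\in G(\OO)\) whose residue \(\ol g\) is generic over \(\res\kk(a,b)\). Then \(g\) is generic over \(\kk(a,b)\), so \(ga\) and \(gb\) are generic points of \(G\) over \(\kk\). On each \(X\) they have the same reduction \(\ol g\,\ol a_X\), which lies over the generic point of \(\ol{GY_X}\).

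By Lemma~\ref{lem:blow}, for each \(f\in\kk(G)\) we have \(f(ga)\in\OO\) if and only if \(f(gb)\in\OO\), and in that case the residues are equal. So the isomorphism \(\kk(ga)\to\kk(gb)\) preserves the valuation and induces the identity on the residue field. By Fact~\ref{fact:qe} it extends to \(\sigma\in\Aut\) fixing \(C\) and \(\ol g\). Then \(\sigma(a)=\sigma(g)^{-1}gb\in\mu b\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for (3)]
The map in the theorem is well defined and equivariant. Suppose that the types of \(a\) and \(b\) have the same centers. Then \((\ol a_X)_X\) and \((\ol b_X)_X\) have the same type over \(\kk\) in the field \(\kappa\). By Fact~\ref{fact:qe} we may assume that they are equal, and Proposition~\ref{prop:key} shows that the \(\mu\)-types agree.

Every local ring of \(X\) is dominated by a valuation ring of \(\kk(G)\). So the types with a given center on \(X\) form a nonempty closed subset of the type space. Surjectivity follows by compactness.

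Consequently \(\Stab^\mu(p)=\bigcap_X\Stab(Y_X)\). We also have \(I(a)=\bigcap_X\Stab(\ol a_X)\). Indeed, the inclusion \(\subseteq\) holds because \(\ol a_X\) is rational over \(\res\kk(a)\). For \(\supseteq\), lift an element of the right side to \(h\in G(\OO)\), and apply Proposition~\ref{prop:key} to \(a\), \(ha\) and \(C=\res\kk(a)\). Both intersections are directed intersections of closed subgroups, so they stabilize. This proves (1).

For large \(X\), the group \(I(a)\) fixes the image of \(x\) in \(G/B\), so it lies in a Borel subgroup. If \(a\in G(\OO)\), then \(x\in G(\kappa)\) has trivial stabilizer. Otherwise \(x\in X\setminus G\), and its orbit has dimension less than \(\dim G\). This proves (2).
\end{proof}

\subsection{Dimension}
Fix \(a\models p\), and put
\[
n=\dim G,\qquad e_X=\dim\ol{GY_X}-\dim Y_X,\qquad Z_X=\{g\in G_\kappa:g\,\ol a_X\in Y_X\}.
\]

\begin{lem}\label{lem:Z}
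\(Z_X\) has pure dimension \(n-e_X\).
\end{lem}
\begin{proof}
The action map \(G\times Y_X\to\ol{GY_X}\) is dominant and equivariant, so it is flat over a \(G\)-stable dense open set. That set meets \(Y_X\), and so contains \(\ol a_X\). The fiber over \(\ol a_X\) is \(Z_X^{-1}\).
\end{proof}

\begin{lem}\label{lem:slice}
Let \(K\) be the algebraic closure of \(\kk(a)\), let \(y\) be the center of \(p\) on \(X\), and put \(e=e_X\). Suppose that \(f_1,\dots,f_e\) are functions on \(X\), regular at \(y\), which restrict to a system of parameters of the local ring of \(\ol{GY_X}\) at \(y\). Then there is \(\ve\in\mu(K)\) such that \(\ve a\) lies on the common zero set of the \(f_i\), and this set has dimension \(n-e\) at \(\ve a\).
\end{lem}
\begin{proof}
The functions \(\phi_i(g)=f_i(ga)\) on the smooth scheme \(G_{\OO_K}\) are regular near the identity \(1\) of the special fiber. On that fiber they cut out \(Z_X\) near \(1\), which has codimension \(e\) by Lemma~\ref{lem:Z}. Choose \(\phi_{e+1},\dots,\phi_n\) so that \(\phi_1,\dots,\phi_n\) restrict to a system of parameters of the special fiber at \(1\), hence to a regular sequence.

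Their zero scheme is then flat \cite[11.3.8]{EGA} and quasi-finite over \(\OO_K\) at \(1\). As \(\OO_K\) is henselian, \(1\) has an open neighborhood in this scheme which is local, finite and flat over \(\OO_K\) \cite[18.5.11]{EGA}. That neighborhood has a \(K\)-point \(\ve\), which is necessarily an \(\OO_K\)-point reducing to \(1\). Since \(\ve\) is an isolated zero of \(\phi_1,\dots,\phi_n\) on \(G_K\), the zero set of \(\phi_1,\dots,\phi_e\) has dimension \(n-e\) at \(\ve\). Now translate by \(a\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The closed sets \(Z_X\) decrease with \(X\), so they equal a fixed set \(Z\) for large \(X\). It is defined over the algebraic closure \(\kappa_0\) of \(\res\kk(a)\). By Lemmas~\ref{lem:Z} and~\ref{lem:slice}, \(p_\mu\) contains a type of dimension at most \(\dim Z\).

For the opposite inequality, let \(g\in G(\OO)\) have residue \(\ol g\) generic over \(\kappa_0\) in a component of \(Z\) through \(1\). For every \(X\), the point \(\ol g\,\ol a_X\) lies in \(Y_X\) and specializes to \(\ol a_X\), so it is generic in \(Y_X\) over \(\kk\). Thus \(ga\) and \(a\) have the same centers, and therefore \(\sigma(a)\in\mu ga\) for some \(\sigma\in\Aut\). Hence \(\ol g=\res(\sigma(a)a^{-1})\), and
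\[
\dim Z=\trdeg(\kappa_0(\ol g)/\kappa_0)\le\trdeg(\kk(a,\sigma(a))/\kk(a))\le\dim p.
\]
So \(\dim p=\dim Z=n-e_X\) when \(p\) is \(\mu\)-reduced. The second formula holds because \(Z\) is the preimage of \(Y\cap Gx\) under the orbit map.
\end{proof}

\section{Structure of \texorpdfstring{\(\Stab^\mu(p)\)}{Stab}}\label{sec:structure}
\subsection{Subgroups of connected solvable groups}
We use standard facts on solvable groups from \cite{Bo}. We also use that every algebraic group over \(\kk\) has a finite subgroup meeting all of its components \cite[Theorem~1.1]{Br1}.

\begin{lem}\label{lem:F}
Let \(H\) be a subgroup of a connected solvable linear group \(B\), let \(U=H_u\), and let \(S\) be a maximal torus of \(H\). Then \(H=U\rtimes D\), where \(D=S\times F'\) is diagonalizable and \(F'\cong H/H^0U\). Moreover \(H=H^0F\) for a finite group \(F=P\rtimes F'\) centralizing \(S\), with \(P\le U\). In characteristic zero, \(U\) is connected and \(P=1\).
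\end{lem}
\begin{proof}
The normalizer of \(S\) in \(H\) meets every component of \(H\), by conjugacy of maximal tori. It centralizes \(S\), since \(S\) injects into the abelian group \(B/B_u\). So \(H=H^0F_1\) for a finite group \(F_1\) centralizing \(S\). Put \(P=F_1\cap U\). By Schur--Zassenhaus, \(F_1=P\rtimes F_2\) with \(F_2\) abelian of order invertible in \(\kk\). Take \(D=SF_2\), and let \(F'\) be a complement of \(S\) in \(D\). It normalizes \(P\) because \(S\) and \(F_2\) do.
\end{proof}

\subsection{The necessary conditions}
Let \(p\) be residually algebraic. Put \(H=\Stab^\mu(p)\) and \(d=\dim H\), and let \(S\) be a maximal torus of \(H\).

\begin{lem}\label{lem:rep}
\(p_\mu\) contains a residually algebraic type whose Zariski closure \(V\) is \(S\)-stable of dimension \(d\). In characteristic zero, if \(a\) realizes this type, the subspace \((T_aV)a^{-1}\) of \(\Lie(G)\otimes\Uu\) has reduction \(\Lie(H)\).
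\end{lem}
\begin{proof}
Take \(X\) large and normal, so that \(H\) is the stabilizer of the center \(x\in X(\kk)\). By Sumihiro's theorem \cite{Su}, a point of a normal variety with a torus action has a stable affine neighborhood. On such a neighborhood of \(x\), choose \(S\)-eigenfunctions \(f_1,\dots,f_e\) restricting to regular parameters of the orbit \(Gx\) at \(x\). Here \(e=\dim G-d\).

Replace a realization of \(p\) by the point given by Lemma~\ref{lem:slice}, and call this point \(a\). Its type is residually algebraic. Its closure \(V\) has dimension at most \(d\) by that lemma, and at least \(d\) by Theorem~\ref{thm:main}(3). So \(V\) is the closure of a component of the zero set of the \(f_i\). As \(S\) is connected, it preserves \(V\).

The differentials at \(1\) of the functions \(g\mapsto f_i(ga)\) are integral linear forms vanishing on \((T_aV)a^{-1}\). They reduce to the differentials of \(g\mapsto f_i(gx)\). In characteristic zero the latter are independent, with common kernel \(\Lie(H)\). Comparing dimensions gives the last assertion.
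\end{proof}

\begin{prop}\label{prop:nec}
\(H\) satisfies (C1)--(C3).
\end{prop}
\begin{proof}
Take \(a\) and \(V\) as in Lemma~\ref{lem:rep}, and let \(K\) be the algebraic closure of \(\kk(a)\). The reduction of \(a\) in \(G/B\) is a \(\kk\)-point fixed by \(H\). This gives (C1). After a translation we may assume that it is the base point, so \(H\le B\). Since \(G\to G/B\) is smooth and \(\OO_K\) is henselian, \(a\in\mu b\) for some \(b\in B(K)\).

Let \(\chi\) be a character of \(B\) with \(|\chi(b)|=1\). Then \(\res\chi(b)\in\kk\) is fixed by \(\Aut\), so \(\chi\) is trivial on \(H\) by \eqref{eq:stab}. Hence the character group of \(D\) is a quotient of the group of values \(|\chi(b)|\), where \(\chi\) now runs over all characters of \(B\). This group is free of rank at most \(\trdeg(K/\kk)=d\). It follows that \(F'\) is generated by \(d-\dim S=\dim H_u\) elements, which is (C2).

If \(H_u\) is finite, then \(\dim S=d\), so \(V\) is a coset \(Sc\). Then \(\sigma(a)a^{-1}\in S\) for all \(\sigma\in\Aut\), and \(H=S\). This gives (C3).
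\end{proof}

\section{Types with a prescribed stabilizer}\label{sec:construct}
Let \(H\) satisfy (C1)--(C3), with \(U,S,D,F,F',P\) as in Lemma~\ref{lem:F}, and put \(r=\dim U\). Write \(H\le B=R\rtimes T\), where \(R\) is connected unipotent and \(T\) is a torus containing \(D\). We realize \(B\) by upper triangular matrices, with \(T\) diagonal. By (C2) there is an embedding \(\psi:F'\to\Gm^r\), which we extend to \(F\) by making it trivial on \(P\). Lifting characters gives a homomorphism \(\tau:\Gm^r\to T\) with \(\tau\psi=\mathrm{id}\) on \(F'\).

\subsection{Coordinates}
Let \(K\subseteq\Uu\) be the Hahn field with residue field \(\kk\) and \(|K^\times|=\mathbb R_{>0}\). All types realized in \(K\) are residually algebraic. A tuple in \(K^\times\) is \emph{independent} if its absolute values are multiplicatively independent. Any tuple with the same absolute values then has the same type. We identify \(S\) with a power of \(\Gm\).

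For \(\eta\in\mm\), the group \(1+\eta\OO\) is uniquely divisible by the integers invertible in \(\kk\). Hence an isogeny \(\pi\) of \(\Gm^r\) whose degree is invertible in \(\kk\) is bijective on \((1+\eta\OO)^r\), and the preimage of this group is \(\ker\pi\cdot(1+\eta\OO)^r\). We use this without further comment.

Order the matrix positions \((\alpha,\beta)\), \(\alpha<\beta\), so that \(\beta-\alpha\) is nondecreasing. Let \(R_j\le R\) consist of the matrices whose first \(j\) entries vanish, and let \(U^0=N_0>\dots>N_r=1\) be the distinct groups \((U\cap R_j)^0\). Each \(N_{i-1}/N_i\cong\Ga\) is central in \(U/N_i\), and \(D\) acts on it by a character \(\chi_i\). We extend \(\chi_i\) to \(H\).

A \(\Ga\)-torsor over an affine variety is trivial. So there are functions \(\xi_i\) on \(U^0/N_i\) with \(\xi_i(gv)=\xi_i(g)+v\) for \(v\in N_{i-1}/N_i\). Passing to a weight component and subtracting a constant, we arrange that \(\xi_i(1)=0\) and \(\xi_i(\delta g\delta^{-1})=\chi_i(\delta)\xi_i(g)\) for \(\delta\in D\). The map \((\xi_1,\dots,\xi_r):U^0\to\mathbb A^r\) is an isomorphism. Let \(\nn\) be its inverse.

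Functions on \(U^0/N_{i-1}\) are polynomials in \(\xi_1,\dots,\xi_{i-1}\). This gives two properties.
\begin{itemize}
\item[(Z1)] For \(v\in U^0\) and \(w\in U\), the difference \(\xi_i(vw\,\nn(z)w^{-1})-z_i\) is a polynomial in \(z_1,\dots,z_{i-1}\), with coefficients regular in \((v,w)\).
\item[(Z2)] Let \((\alpha_i,\beta_i)\) be the first position that does not vanish on \(N_{i-1}\). The entry of \(\nn(z)\) there is the sum of a nonzero additive polynomial in \(z_i\) and a polynomial in \(z_1,\dots,z_{i-1}\). Earlier entries depend only on \(z_1,\dots,z_{i-1}\).
\end{itemize}
We write \(c_iz_i^{q_i}\) for the leading term of the additive polynomial in (Z2).

We say that a statement holds for \emph{fast} \(z\in K^r\) if it holds once each \(|z_i|\) exceeds a bound depending only on the fixed data and on an upper bound for \(|z_1|,\dots,|z_{i-1}|\).

Fix \(s\in S(K)\) and a nonzero \(\varpi\in\mm\cap K\), and put \(b=s\,\nn(z)\). Let \(h=\delta vf\in H(\OO)\), where \(\delta\in S(\OO)\), \(v\in U^0(\OO)\) and \(f\in F\). Then \(hbf^{-1}=\delta s\,(s^{-1}vs)\,f\nn(z)f^{-1}\). By (Z1), for fast \(z\) and all such \(h\),
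\begin{equation}\label{eq:fast}
hbf^{-1}=\delta s\,\nn(z'),\qquad z'_i\in\chi_i(f)z_i(1+\varpi\OO).
\end{equation}

\subsection{Subgroups containing the unipotent radical}
\begin{prop}\label{prop:rad}
If \(R\le H\), then \(H\) is the \(\mu\)-stabilizer of a residually algebraic type on \(B\). In particular, taking \(B=H\), this holds when \(H\) is connected.
\end{prop}
\begin{proof}
Here \(U=R\). Construct the coordinates for \(B\) in place of \(H\), so that the \(\chi_i\) are characters of \(T\). Let \(\pi\) be an isogeny of \(\Gm^r\) with kernel \(\psi(F')\).

We may replace \(\tau\) by \(\tau^j\) for any \(j\equiv1\pmod{|F'|}\). For suitable \(j\), the map \(t\mapsto(\chi_i(\tau(t))\pi_i(t))_i\) is then an isogeny, since its determinant is a polynomial in \(j\) that is nonzero at \(0\). So we can choose an independent tuple \((s,t)\in S(K)\times\Gm^r(K)\) for which \(z_i=\chi_i(s\tau(t))\pi_i(t)\) is fast. Put
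\[
a=s\tau(t)\,\nn(\pi(t))=\nn(z)\,s\tau(t).
\]
Let \(g=\delta v\) with \(\delta\in T(\OO)\) and \(v\in R(\OO)\). By (Z1),
\[
ga=\delta s\tau(t)\,\nn(y),\qquad y\in\pi(t)(1+\mm)^r.
\]

If \(ga=\sigma(a)\), then \(\sigma(t)/t\) reduces into \(\psi(F')\), and \(\delta=\sigma(s)s^{-1}\tau(\sigma(t)/t)\) reduces into \(SF'\). So \(\res g\in H\).

Conversely, let \(g\in H(\kk)\), and write \(\delta=\delta_0f\) with \(\delta_0\in S\) and \(f\in F'\). Choose \(t'\in\psi(f)t(1+\mm)^r\) with \(\pi(t')=y\), and \(\sigma\in\Aut\) with \(\sigma(s,t)=(\delta_0s,t')\). Then \(\sigma(a)\in\mu ga\). Now apply \eqref{eq:stab}.
\end{proof}

\subsection{Positive characteristic}
Let \(\operatorname{char}\kk=\ell>0\). We need the following theorem of Bary-Soroker and Tan.

\begin{fact}[{\cite[Theorem~1.1]{BT}}]\label{fact:BT}
Let \(L\) be a valued field of characteristic \(\ell\) whose value group is not \(\ell\)-divisible. Let \(L'/L\) be a finite Galois extension, and let \(F\to\Gal(L'/L)\) be a surjection of finite groups whose kernel is an \(\ell\)-group. Then there is a Galois extension \(M\supseteq L'\) of \(L\), with an isomorphism \(F\cong\Gal(M/L)\) lifting this surjection.
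\end{fact}

\begin{prop}\label{prop:pos}
\(H\) is the \(\mu\)-stabilizer of a residually algebraic type on \(B\).
\end{prop}

If \(r=0\), then \(H\) is a torus by (C2) and (C3). By Proposition~\ref{prop:rad}, we may therefore assume that \(r\ge1\) and \(U^0\ne R\). The type will be that of a product \(bu\). The factor \(b\) accounts for \(H^0\), and the factor \(u\) for \(F\). Frobenius makes \(u\) almost constant when \(b\) is moved by \(H^0\).

\begin{proof}
\emph{Step 1: a Galois extension.}
Fix an independent tuple \((s,t)\in S(K)\times\Gm^r(K)\) with \(|t_1|>1\), and put \(\varpi=t_1^{-1}\). Let \(L'\) be the closure of \(\kk(t)\) in \(K\). Laurent polynomials in \(t\) are dense in \(L'\). For \(\zeta\in\Gm^r(\kk)\), let \(\rho_\zeta\) be the isometric automorphism of \(L'\) with \(t\mapsto\zeta t\). Let \(f\in F\) act on \(L'\) by \(\rho_{\psi(f)}^{-1}\), and let \(L\) be the fixed field.

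Fact~\ref{fact:BT} gives \(M\subseteq K\) and an isomorphism \(f\mapsto\hat f\) from \(F\) to \(\Gal(M/L)\). The group \(B\) is an iterated extension of copies of \(\Ga\) and \(\Gm\), so \(H^1(L,B)\) is trivial. Hence there is \(u_0\in B(M)\) with \(\hat f(u_0)=f^{-1}u_0\) for all \(f\in F\). Multiplying on the right by an element of \(T(L)\), we may assume that the diagonal of \(u_0\) is \(\tau(t)\).

An embedding \(\rho:M\to K\) \emph{of type \(\zeta\)} is one extending \(\rho_\zeta\). It is isometric, since \(L'\) is complete. If \(\zeta\in\psi(F)\), then \(\rho=\hat f^{-1}\) for some \(f\) with \(\psi(f)=\zeta\).

\emph{Step 2: the factor \(u\).}
Among the distinct groups \(R_j^0\), choose consecutive ones \(R'>R''\) with \(R''\le U^0\) and \(R'\not\le U^0\). Then \(R'/R''\cong\Ga\) is central in \(R/R''\), and \(B\) acts on it by a character \(\omega\). Write \(v\mapsto[v]\) for the map \(R'\to\Ga\).

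Trivialize the \(\Ga\)-torsor \(U^0\backslash R\to U^0R'\backslash R\), and extend the resulting function to \(B\) by right \(T\)-invariance. We obtain a left \(U^0\)-invariant \(\varphi\in\kk[B]\) and a nonzero additive polynomial \(A\) such that
\[
\varphi(gv)=\varphi(g)+A(\omega(g)[v])\qquad(g\in B,\ v\in R').
\]
Let \(C_1\in\mathbb R\) bound \(|\varphi|\) on \(s^{-1}B(\OO)s\).

Choose distinct generators \(\lambda_j\) of the lattice \(\{\lambda\in\ZZ^r:t^\lambda\in L\}\) with all \(|t^{\lambda_j}|\) large. Take \(v\in R'(L)\) with \([v]=\sum_jt^{\lambda_j}\), and put \(u=u_0v\). For \(\rho\) of type \(\zeta\), put \(c_\rho=\rho(u)u^{-1}\). Then
\[
\varphi(c_\rho)=\varphi(\rho(u_0)u_0^{-1})+A\Bigl(\omega(\rho(u_0))\sum_j(\zeta^{\lambda_j}-1)t^{\lambda_j}\Bigr).
\]
The first term is bounded independently of \(\rho\) and \(v\). If \(\zeta\notin\psi(F)\), then \(\zeta^{\lambda_j}\neq1\) for some \(j\), so the second term is large. We can therefore fix \(u\), with diagonal \(\tau(t)\), so that
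\begin{equation}\label{eq:detect}
|\varphi(c_\rho)|\le C_1\ \Longrightarrow\ \zeta\in\psi(F)\ \Longrightarrow\ c_\rho\in F\text{ and }\psi(c_\rho)=\zeta.
\end{equation}

\emph{Step 3: an approximation.}
Let \(\|\cdot\|\) be the maximum norm on matrices. We claim that there is a constant \(C_2\) with the following property. If \(\sigma\in\Aut\) satisfies \(\sigma(t)\in\zeta t(1+\eta\OO)^r\), with \(\zeta\in\Gm^r(\kk)\) and \(0\ne\eta\in\mm\cap K\), then for some \(\rho\) of type \(\zeta\),
\begin{equation}\label{eq:approx}
\sigma(u)=\ve\rho(u),\qquad\|\ve-1\|\le C_2|\eta|^{1/|P|}.
\end{equation}

Indeed, \(\sigma\) preserves absolute values on \(M\). We have \(|\sigma(y)-\rho_\zeta(y)|\le|\eta y|\) for Laurent polynomials \(y\), and hence for all \(y\in L'\). Write \(M=L'(\theta)\) with \(\theta\in\OO\), and let \(Q\) be the minimal polynomial of \(\theta\), which has degree \(|P|\). Then \(|\rho_\zeta(Q)(\sigma\theta)|\le|\eta|\). So \(\sigma\theta\) is within \(|\eta|^{1/|P|}\) of a root of \(\rho_\zeta(Q)\), and this root defines \(\rho\). The claim follows because the entries of \(u\) are fixed polynomials in \(\theta\) over \(L'\).

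\emph{Step 4: the factor \(b\).}
Let \(m\) be a large integer, and let \(e_1,\dots,e_r\) be the standard basis of \(\ZZ^r\). Since \(|F'|\) is prime to \(\ell\), we can choose \(\gamma_i\in\ZZ^r\) with \(\gamma_i\equiv e_i\pmod\ell\) and \(\psi^{\gamma_i}=\chi_i^{\ell^m}\) on \(F\). Put
\[
z_i=(t^{\gamma_i})^{1/\ell^m},\qquad b=s\,\nn(z),\qquad a=bu.
\]
We may add multiples of \(\ell|F'|e_1\) to \(\gamma_i\). For all large \(m\), this lets us keep \(|z_i|\) in any prescribed interval \([Z_i,2Z_i]\). We prescribe the intervals so that \(z\) is fast. Then \(\|b^{\pm1}\|\le C_3\), with \(C_3\) independent of \(m\).

Besides \eqref{eq:fast}, we need one more consequence of fastness. Let \(g\in B(\OO)\) and \((\alpha,\beta)=(\alpha_i,\beta_i)\). Expand the \((\alpha,\beta)\)-entry of \(gs\,\nn(z)u\). By (Z2), every term except \(g_{\alpha\alpha}s_{\alpha\alpha}\nn(z)_{\alpha\beta}u_{\beta\beta}\) is bounded in terms of \(z_1,\dots,z_{i-1}\). Therefore
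\begin{equation}\label{eq:y}
\frac{(ga)_{\alpha\beta}}{(ga)_{\alpha\alpha}}\in c_iy_i(1+\varpi\OO),\qquad\text{where }y_i=z_i^{q_i}\frac{\tau(t)_{\beta\beta}}{\tau(t)_{\alpha\alpha}}.
\end{equation}

Each \(q_i\) is a power of \(\ell\). Put \(q=\max q_i\) and \(\eta=\varpi^{\ell^m/q}\). For large \(m\), we have \(y_i^{\ell^m/q_i}=t^{\gamma'_i}\) with \(\gamma_i'\equiv e_i\pmod\ell\). We also take \(m\) so large that \(C_3^2C_2|\eta|^{1/|P|}<1\). Then, for \(\ve\) as in \eqref{eq:approx},
\begin{equation}\label{eq:conj}
b'\ve b'^{-1}\in\mu\qquad\text{whenever }b'\in B(\Uu)\text{ and }\|b'^{\pm1}\|\le C_3.
\end{equation}

\emph{Step 5: \(H\) stabilizes the \(\mu\)-type of \(a\).}
Let \(h\in H(\kk)\), and choose \(f\in F\) with \(hf^{-1}\in H^0\). Put \(b'=hbf^{-1}=\delta s\,\nn(z')\). By \eqref{eq:fast}, there is \(t'\in\psi(f)t(1+\eta\OO)^r\) with \((t')^{\gamma_i}=(z_i')^{\ell^m}\) for all \(i\). Take \(\sigma\in\Aut\) with \(\sigma(s,t)=(\delta s,t')\). Then \(\sigma(b)=b'\). By \eqref{eq:approx} and \eqref{eq:detect}, \(\sigma(u)=\ve f'u\) with \(f'\in Pf\).

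The absolute values of \(s\) are independent modulo \(|M^\times|\). So each element of \(\Gal(M/L')\cong P\) extends to an element of \(\Aut\) fixing \(s\), and hence \(b\). Precomposing \(\sigma\) with one of these, we arrange that \(f'=f\), without changing \(\|\ve-1\|\). Now \(\sigma(a)=(b'\ve b'^{-1})ha\in\mu ha\) by \eqref{eq:conj}.

\emph{Step 6: the stabilizer lies in \(H\).}
Suppose that \(\sigma(a)=ga\) with \(g\in B(\OO)\). Compare \eqref{eq:y} for \(g\) with the image under \(\sigma\) of \eqref{eq:y} for the identity. We see first that \(\sigma\) fixes each \(|y_i|\), hence each \(|t_i|\), and then that \(\sigma(y_i)\in y_i(1+\varpi\OO)\). Raising to the power \(\ell^m/q_i\) gives \(\sigma(t)\in\zeta t(1+\eta\OO)^r\) for some \(\zeta\in\Gm^r(\kk)\).

The diagonal of \(\sigma(a)=ga\) now shows that \(\sigma(s)\in S(\OO)s\). So \(\|\sigma(b)^{\pm1}\|\le C_3\). By \eqref{eq:approx} and \eqref{eq:conj}, there is \(\rho\) of type \(\zeta\) such that
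\[
g_1=\sigma(b)\,c_\rho\,b^{-1}\in\mu g.
\]
Since \(\varphi\) is left \(U^0\)-invariant, \(|\varphi(c_\rho\nn(z)^{-1})|=|\varphi(\sigma(s)^{-1}g_1s)|\le C_1\).

Expand \(\varphi(c_\rho\nn(z)^{-1})=\sum_\nu Q_\nu(c_\rho)z^\nu\). The functions \(Q_\nu\in\kk[B]\) and the finite set of exponents \(\nu\) do not depend on \(m\) or \(\rho\), and \(Q_0=\varphi\). The coefficients lie in the compositum \(M\rho(M)\), whose degree over \(L'\) divides \(|P|^2\). If the terms indexed by \(\nu\) and \(\nu'\) have the same nonzero absolute value, then
\[
|P|^2\sum_i(\nu_i-\nu_i')\gamma_i\in\ell^m\ZZ^r.
\]
The matrix \((\gamma_i)\) is invertible modulo \(\ell\), so for large \(m\) this forces \(\nu=\nu'\). Thus there is no cancellation in the sum, and \(|\varphi(c_\rho)|\le C_1\). By \eqref{eq:detect}, \(c_\rho\in F\). Hence \(g_1\in H(\OO)\), and \(\res g\in H\).
\end{proof}

\subsection{Characteristic zero}\label{ss:zero}
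Let \(\operatorname{char}\kk=0\), so that \(F=F'\) and \(H=H^0\rtimes F\). The group \(H\) acts on the variety \(H^0=H/F\) by \((h_0f)*y=h_0fyf^{-1}\). The kernel \(F_0\) of \(\chi=(\chi_1,\dots,\chi_r):F\to\Gm^r\) is central in \(H\) and acts trivially. The components of \(H_1=H/F_0\) correspond to the points of \(\chi(F)\). Fix \(b=s\,\nn(z)\), with \((s,z)\) independent and \(z\) fast.

\begin{lem}\label{lem:lattice}
There are \(a_1\in\GL_N(K)\) and an embedding \(\rho:H_1\to\GL_N\) over \(\kk\) with the following property. For \(\sigma\in\Aut\), we have \(\sigma(a_1)a_1^{-1}\in\GL_N(\OO)\) if and only if \(\sigma(b)=h*b\) for some \(h\in H_1(\OO)\). In that case \(\res(\sigma(a_1)a_1^{-1})=\rho(\res h)\).
\end{lem}
\begin{proof}
For \(\phi\in\Uu[H^0]\), define \(J\phi\in\Uu[H_1]\) by \((J\phi)(h)=\phi(h*b)\). Restriction of \(J\phi\) to any one component is an isomorphism of coordinate rings. Call \(\phi\) \emph{integral} if \(J\phi\in\OO\otimes\kk[H_1]\), and then let \(\ol\phi\) be the reduction of \(J\phi\).

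Regard the \(\xi_i\) as functions on \(H^0=S\cdot U^0\). By \eqref{eq:fast}, \(\xi_i/z_i\) is integral with reduction \(\chi_i\). By interpolation, for each component \(C\) of \(H_1\) there is an integral \(E_C\in K[H^0]\) whose reduction is the indicator function of \(C\).

Let \(\theta\) run over a finite generating set of \(\kk[C]\) containing \(1\). Let \(\theta^*\in K[H^0]\) be defined by \(J\theta^*|_C=\theta\). Since \(|K^\times|\) is archimedean, \(E_C^m\theta^*\) is integral for large \(m\), with reduction \(\theta\) on \(C\) and \(0\) elsewhere. Also, \((1-\sum_CE_C)/\eta\) is integral for some nonzero \(\eta\in\mm\cap K\).

Suppose that all these finitely many functions take values in \(\OO\) at a point \(y\in H^0(\Uu)\). Then \(|E_C(y)|\ge1\) for some \(C\). So \(\theta^*(y)\in\OO\) for all generators \(\theta\) of \(\kk[C]\), which means that \(y\in C(\OO)*b\).

Choose a finite-dimensional subspace \(\Phi\subseteq\kk[H^0]\) such that \(K\otimes\Phi\) contains these functions. Gaussian elimination gives a basis \(\phi_1,\dots,\phi_N\) of \(K\otimes\Phi\) consisting of integral functions with linearly independent reductions. It is an \(\OO\)-basis of the module \(\Lambda\) of integral elements of \(\Uu\otimes\Phi\). The \(\ol\phi_i\) generate the algebra \(\kk[H_1]\). Let \(a_1\) be the matrix expressing the \(\phi_i\) in a \(\kk\)-basis of \(\Phi\). If \(\sigma\) acts on coefficients, then \(\sigma(a_1)a_1^{-1}\) is the matrix expressing the \(\phi_i^\sigma\) in terms of the \(\phi_i\).

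Suppose that this matrix is in \(\GL_N(\OO)\). Then the \(\phi_i^\sigma\) are also a basis of \(\Lambda\), and \(\phi_i^\sigma(\sigma b)=\sigma(\phi_i(b))\in\OO\). So every element of \(\Lambda\) takes a value in \(\OO\) at \(\sigma(b)\). By the above, \(\sigma(b)\in H_1(\OO)*b\).

Conversely, if \(\sigma(b)=h*b\) with \(h\in H_1(\OO)\), then \((J\phi_i^\sigma)(gh)=(J\phi_i)^\sigma(g)\). So \(\phi_i^\sigma\) is integral, with reduction \(g\mapsto\ol\phi_i(g\res(h)^{-1})\). Hence \(\sigma(a_1)a_1^{-1}\in\GL_N(\OO)\), and its residue is the matrix of this translation on the span of the \(\ol\phi_i\).

By \eqref{eq:fast} and independence, every \(h\in H_1(\kk)\) arises from some \(\sigma\). So the span of the \(\ol\phi_i\) is stable under right translations, and these matrices define a representation \(\rho\). It is an embedding because the span generates \(\kk[H_1]\).
\end{proof}

\begin{prop}\label{prop:zero}
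\(H\) is isomorphic to the \(\mu\)-stabilizer of a residually algebraic type on \(\GL_{N+r}\).
\end{prop}
\begin{proof}
We first choose \(\psi\) anew, together with an isogeny \(\pi\) of \(\Gm^r\), so that \(\pi\psi=\chi\) and \(\pi^{-1}(\chi(F))=\psi(F)\). Let \(\Gamma_0\le\ZZ^r\) be the group of characters trivial on \(\chi(F)\). Then \(\ZZ^r/\Gamma_0\) is a subgroup both of the dual group \(F^\vee\) and of \(\QQ^r/\Gamma_0\cong(\QQ/\ZZ)^r\). Since \(F^\vee\) has \(r\) generators, the second inclusion extends to an embedding of \(F^\vee\): extend it injectively to the socle first, and then use divisibility. Write the image as \(\Gamma/\Gamma_0\). Take \(\pi\) dual to \(\ZZ^r\le\Gamma\), and \(\psi\) dual to \(\Gamma\to F^\vee\).

Extend \(\psi\) to \(H\) by making it trivial on \(H^0\). Then \((\rho,\psi)\) embeds \(H\) in \(\GL_N\times\Gm^r\le\GL_{N+r}\). Choose \(t\) with \(\pi(t)=z\), and put \(a=(a_1,t)\).

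Suppose that \(\sigma(a)a^{-1}\) is an \(\OO\)-point of this group. By Lemma~\ref{lem:lattice}, \(\sigma(b)=h*b\) for some \(h\in H(\OO)\). By \eqref{eq:fast}, \(\res(\sigma(t)/t)=\psi(f)\) for some \(f\in F\) with \(\chi(f)=\chi(\res h)\). Multiplying \(h\) by an element of \(F_0\), we may assume that \(h\in H^0f\). Then \(\res(\sigma(a)a^{-1})=(\rho,\psi)(\res h)\).

Conversely, let \(h\in H(\kk)\) and write \(h*b=\delta s\,\nn(z')\). Choose \(t'\in\psi(h)t(1+\mm)^r\) with \(\pi(t')=z'\), and \(\sigma\in\Aut\) with \(\sigma(s,t)=(\delta s,t')\). Then \(\sigma(b)=h*b\), so \(\sigma(a)a^{-1}\) has residue \((\rho,\psi)(h)\).
\end{proof}

\subsection{Dependence on the embedding}
We keep \(\operatorname{char}\kk=0\). Let \(G=\Ga^4\rtimes\Gm^2\), where the torus acts on the four coordinates with weights \(w_1,\dots,w_4\) equal to \((0,0),(2,0),(0,2),(2,2)\). The subgroup \(F=\{\pm1\}^2\) is central. For \(\lambda\in\kk\setminus\QQ\), let
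\[
W=\{(x,y,x+y,x+\lambda y)\}\le\Ga^4.
\]

\begin{prop}\label{prop:obs}
The subgroup \(H=W\times F\) satisfies (C1)--(C3), but is not the \(\mu\)-stabilizer of a residually algebraic type on \(G\).
\end{prop}
\begin{proof}
The conditions are clear. Suppose that \(H\) is such a stabilizer. Take \(a\) and \(V\) as in Lemma~\ref{lem:rep}, and write \(a=t\cdot z\) with \(t\in\Gm^2\) and \(z\in\Ga^4\).

As in the proof of Proposition~\ref{prop:nec}, the characters \(\chi\) with \(|\chi(t)|=1\) are trivial on \(F\). They form a saturated sublattice of \(2\ZZ^2\) in \(\ZZ^2\), which must be zero. So \(|t_1|\) and \(|t_2|\) are multiplicatively independent. Since \(\dim V=2\), the valued field \(\kk(a)\) is finite over \(\kk(t)\). It therefore embeds over \(\kk(t)\) in the algebraically closed Hahn field \(\kk((t^{\QQ^2}))\). The derivations \(\partial_i=t_i\,\partial/\partial t_i\) act termwise on this field.

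The plane \((T_aV)a^{-1}\) has as its first four coordinates the linear forms
\[
\omega_j=t^{w_j}(\partial_1z_j,\partial_2z_j),\qquad j=1,\dots,4.
\]
By Lemma~\ref{lem:rep}, its reduction is \(W\). So there is a scalar \(\Delta\) such that \(\det(\omega_i,\omega_j)/\Delta\) reduces to the Pl\"ucker coordinate \(p_{ij}\) of \(W\) for all \(i<j\). All the \(p_{ij}\) are nonzero, and \(p_{14}p_{23}/(p_{13}p_{24})=\lambda\).

Let \(c_jt^{\gamma_j}\) be the dominant nonconstant term of \(z_j\), so that \(0\neq\gamma_j\in\QQ^2\). Then
\[
\omega_j\in c_jt^{w_j+\gamma_j}(\gamma_j+\mm^2),
\]
where \(\mm^2\) means \(\mm\times\mm\). By Cramer's rule, each \(\omega_j\) is an \(\OO\)-linear combination of any two of the others. So the three largest of the norms \(\|\omega_j\|\) are equal. For these three indices, \(w_j+\gamma_j\) has a common value \(\gamma\).

No three of the \(w_j\) are collinear. Hence two of these three vectors \(\gamma_j=\gamma-w_j\) are linearly independent, and \(|\Delta|=|t^{2\gamma}|\). This forces the fourth norm to equal \(|t^\gamma|\) as well. Consequently \((p_{ij})\) is proportional to \((c_ic_j\det(\gamma_i,\gamma_j))\). The \(c_j\) cancel in the cross-ratio, so \(\lambda\in\QQ\), a contradiction.
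\end{proof}

Propositions~\ref{prop:nec}, \ref{prop:rad}, \ref{prop:pos}, \ref{prop:zero} and~\ref{prop:obs} together prove Theorem~\ref{thm:class}.

\begin{thebibliography}{99}
\bibitem{BT} L. Bary-Soroker and N. D. Tan, \emph{On \(p\)-embedding problems in characteristic \(p\)}, arXiv:1008.1879.
\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{Br1} M. Brion, \emph{On extensions of algebraic groups with finite quotient}, arXiv:1503.06564.
\bibitem{Br2} M. Brion, \emph{Some structure theorems for algebraic groups}, arXiv:1509.03059.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 28 (1966) and 32 (1967).
\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006), 175--236.
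\bibitem{JY} W. Johnson and N. Yao, \emph{On non-compact \(p\)-adic definable groups}, arXiv:2103.12427.
\bibitem{KSY} M. Kamensky, S. Starchenko and J. Ye, \emph{Peterzil--Steinhorn subgroups and \(\mu\)-stabilizers in ACF}, J. Inst. Math. Jussieu 22 (2023), 1003--1022.
\bibitem{LV} D. Luna and Th. Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983), 186--245.
\bibitem{PS17} Y. Peterzil and S. Starchenko, \emph{Topological groups, \(\mu\)-types and their stabilizers}, J. Eur. Math. Soc. 19 (2017), 2965--2995.
\bibitem{PS99} Y. Peterzil and C. Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. 59 (1999), 769--786.
\bibitem{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.
\bibitem{Ye} J. Ye, \emph{A note on \(\mu\)-stabilizers in ACVF}, arXiv:1910.02888.
\end{thebibliography}
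\end{document}
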